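\documentclass{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\P}{\operatorname{\mathbf{P}}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\Cov}{\operatorname{\mathbf{Cov}}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\PLUR}{PLUR}
\DeclareMathOperator{\Dev}{Dev}
\DeclareMathOperator{\Exc}{Exc}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\stab}{\mathbb{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}

\begin{document}

\title{Simplex Partitions and the Agreement of Many Exchangeable Gaussians}
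\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isaksson and Mossel conjectured that, among partitions of Gaussian space into
$q$ parts of equal measure, the standard simplex partition is the most likely to
put $k$ positively correlated vectors in a common part. We settle this question
for every $q\ge3$ and every correlation $\rho\in(0,1)$ when $k\ge k_0(q,\rho)$:
\begin{itemize}
\item The conjecture as stated fails by a power of $k$.
\item It becomes exactly true, in every dimension, when the sum of the $q$
agreement probabilities is replaced by their product. No constraint on the
measures is needed, and the simplex partition is the only maximizer.
\end{itemize}
It follows that plurality is the best low influence rule with which many players
can roll a common fair die from noisy copies of a random string. In particular it
is the best neutral low influence rule. The case of two vectors is not settled here.
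\end{abstract}

\section{Introduction}

Borell~\cite{Borell} showed that half-spaces are the most noise stable sets of
given Gaussian measure. Through the invariance principle this gives the Majority
is Stablest theorem~\cite{MOO} and its applications in social choice and hardness
of approximation~\cite{KKMO}. Isaksson and Mossel~\cite{IM} asked for two
extensions, one to more than two vectors and one to more than two parts. They
proved the first, conjectured that the standard simplex partition solves the
second, and proposed that it also solves the two combined.

Exact optimality of the simplex has been hard to establish. The published results
concern two vectors, and they restrict the correlation or else require a very
large number of parts and a symmetry assumption. In this paper we let the number
of vectors be large, and obtain an exact inequality for every number of parts and
every correlation in $(0,1)$.

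\subsection{Maximally Stable Partitions for Many Gaussians}

Let $X_1,\dots,X_k\sim\Norm(0,I_n)$ be jointly normal with
$\Cov(X_a,X_b)=\rho I_n$ for $a\ne b$. For measurable $A\subseteq\Reals^n$ write
\[
 P_{k,\rho}(A)=\P(X_1,\dots,X_k\in A).
\]

\begin{theorem}[{\cite[Theorem 1.2]{IM}}]\label{thm:EGT}
For $\rho\in[0,1]$, half-spaces maximize $P_{k,\rho}$ among sets of given Gaussian
measure.
\end{theorem}

\begin{definition}
Let $n\ge q-1$, and let $a_1,\dots,a_q\in\Reals^n$ be unit vectors with pairwise
inner products $-1/(q-1)$. The cones $S_i=\{x: x\cdot a_i=\max_j x\cdot a_j\}$
form a \emph{standard simplex partition}. A partition into $q$ parts is
\emph{balanced} if every part has Gaussian measure $1/q$.
\end{definition}

\begin{conjecture}[{\cite[Conjecture 1.4 and Section 8]{IM}}]\label{conj:IM}
For $\rho\ge0$, $k\ge2$ and $3\le q\le n+1$, the standard simplex partition
maximizes $\sum_i P_{k,\rho}(A_i)$ among balanced partitions $A_1,\dots,A_q$ of
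$\Reals^n$.
\end{conjecture}

The case $k=2$ is the positive half of the Standard Simplex Conjecture.
Lu~\cite{Lu} recently disproved it for very large $q$, by giving up the property
that all parts contribute equally to the sum. For large $k$ the same weakness is
easy to exploit, already with three parts.

\begin{theorem}\label{thm:false}
Fix $q\ge3$ and $\rho\in(0,1)$, and put $\beta=2(1-\rho)/(q\rho)$. As
$k\to\infty$,
\[
 P_{k,\rho}(S_1)\asymp k^{-(q-1)\beta}(\log k)^{(q-1)(\beta-1)/2}.
\]
If $A_1$ is an outer part of the balanced partition into parallel slabs, then
$P_{k,\rho}(A_1)\ge k^{(q-2)\beta/2-o(1)}P_{k,\rho}(S_1)$. Hence
Conjecture~\ref{conj:IM} is false for all large $k$.
\end{theorem}

Our main result is that the simplex is exactly optimal once no part may be
sacrificed.

\begin{theorem}[Simplex Product Theorem, or SPT]\label{thm:SPT}
For every $q\ge3$ and $\rho\in(0,1)$ there is a $k_0(q,\rho)$ with the following
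property. For all $k\ge k_0$, all $n\ge q-1$ and every measurable partition
$A_1,\dots,A_q$ of $\Reals^n$,
\begin{equation}\label{eq:SPT}
 \prod_{i=1}^q P_{k,\rho}(A_i)\le\prod_{i=1}^q P_{k,\rho}(S_i).
\end{equation}
Equality holds only if $A_1,\dots,A_q$ is a standard simplex partition up to null
sets.
\end{theorem}

So for large $k$ the conclusion of Conjecture~\ref{conj:IM} holds among the
partitions for which the common part, given that there is one, is uniformly
distributed. These include all partitions whose parts are orthogonal images of one
another. By Theorem~\ref{thm:false}, the geometric mean implicit in
\eqref{eq:SPT} cannot be replaced by a power mean of any fixed positive order.

\subsection{Application: Cosmic Dice}

Let $x$ be uniform on $[q]^n$. Each of $k$ players receives a copy of $x$ in which
every symbol is independently kept with probability $r$ and otherwise replaced by
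a uniform one. The players apply a rule $f:[q]^n\to\Delta_q$, where $\Delta_q$ is
the set of probability vectors on $[q]$, and privately sample an outcome from its
value. This is the $q$-ary form~\cite{MOS} of cosmic coin
flipping~\cite{MO,MORSS}. Let $\calP_i(f)$ be the probability that all players
output $i$, and let $\calP(f)=\sum_i\calP_i(f)$.

Call $f$ \emph{fair} if $\calP_1(f)=\dots=\calP_q(f)$. Every \emph{neutral} rule,
meaning one that commutes with the permutations of $[q]$, is fair. An example is
the plurality rule $\PLUR_{n,q}$ with ties split evenly. The influence of
coordinate $j$ on $f_i$ is $\Inf_jf_i=\E\Var_{x_j}f_i$.

\begin{theorem}[Plurality is stablest for many players]\label{thm:dice}
Let $q\ge3$, $r\in(0,1)$, $k\ge k_0(q,r^2)$ and $\epsilon>0$. There is a $\tau>0$
such that every $f:[q]^n\to\Delta_q$ with $\max_{i,j}\Inf_jf_i\le\tau$ satisfies
\[
 q\Big(\prod_{i=1}^q\calP_i(f)\Big)^{1/q}
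 \le\lim_{m\to\infty}\calP(\PLUR_{m,q})+\epsilon .
\]
If $f$ is fair, the left side is the agreement probability $\calP(f)$.
\end{theorem}

\subsection{Earlier Work}

The following results concern $k=2$. For three parts, Heilman~\cite{Heilman14} and
Heilman and Tarter~\cite{HT} proved Conjecture~\ref{conj:IM} for small $\rho$, and
Heilman~\cite{Heilman26} reached $\rho\le2/5$. Lu~\cite{Lu} proved it for $q\ge4$
when $\rho$ is small in terms of $q$. For fixed $\rho$ and large $q$, Lu also
proved exact optimality among partitions whose symmetries are transitive on pairs
of parts, and asymptotic optimality among partitions whose parts are equally
stable. The perimeter problem that arises as $\rho\to1$ was solved by Milman and
Neeman~\cite{MN}. Heilman, Mossel and Neeman~\cite{HMN} showed that translated
simplex partitions are not optimal for unequal measures, which obstructs the usual
semigroup proofs.

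For large $k$, the agreement probability of majority was estimated
in~\cite{MORSS}, and polynomial upper and lower bounds for dice were given
in~\cite{MOS}. Our proof starts from Rankin's simplex bound~\cite{Rankin} for well
separated points. In this respect the SPT is a relative of the weak simplex
theorem for Gaussian codes~\cite{Mulgund}, which we do not use.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:dim} reduces the SPT to
dimension $q-1$. In Section~\ref{sec:locate} we show that a partition which does
as well as the simplex nearly agrees with it, after a rigid motion, in
$\binom q2$ small windows. Section~\ref{sec:SPT} turns this into an exact
comparison. The main difficulty there is that the partition is arbitrary outside
the windows. Theorems~\ref{thm:false} and~\ref{thm:dice} are proved in
Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

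\subsection{Conventions}

Fix $q\ge3$ and $\rho\in(0,1)$. Put $d=q-1$ and $\sigma^2=\rho/(1-\rho)$, so that
$\beta=2/(q\sigma^2)$. The letters $c,C$ and the symbols $O(\cdot)$, $\asymp$
involve positive constants depending only on $q$ and $\rho$. Asymptotic estimates
refer to $k\to\infty$. We write $\varphi$ for the density of $\Norm(0,I_n)$, $\nu$
for that of $\Norm(0,\sigma^2I_n)$, $\Phi$ for the normal distribution function,
and $B(x,r)$ for a Euclidean ball. Integrals are with respect to Lebesgue measure.

\subsection{Gaussian noise stability}

For bounded $g$ let $Hg(x)=\int\varphi(y-x)g(y)\,dy$. The function $Hg$ has bounded
derivatives of all orders, and $H$ is injective by uniqueness of the Laplace
transform. For $g:\Reals^n\to[0,1]$ and $f:\Reals^n\to\Delta_q$ define
\[
 \stab(g)=\int (Hg)^k\,\nu,\qquad \Pi(f)=\prod_{i=1}^q\stab(f_i).
\]
The vectors $X_a/\sqrt{1-\rho}$ have the joint law of $x+\xi_a$, where $x$ has
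density $\nu$ and the $\xi_a$ are independent standard Gaussians. Thus
$P_{k,\rho}(A)=\stab(1_{A/\sqrt{1-\rho}})$. Simplex partitions are invariant under
dilation, so it suffices to show that they are the only maximizers of $\Pi$. We
only consider $f$ with $\Pi(f)>0$, and write
\[
 u_i=Hf_i\in(0,1),\qquad D_i=\Phi^{-1}(u_i).
\]

\begin{lemma}\label{lem:sep}
Each $D_i$ is $1$-Lipschitz, and $D_i(x)+D_j(x')\le|x-x'|$ for $i\ne j$.
\end{lemma}

\begin{proof}
The Neyman--Pearson lemma gives $u_i(x')\ge\Phi(D_i(x)-|x-x'|)$. Also
$u_i+u_j\le1$, so $D_j\le-D_i$.
\end{proof}

\subsection{The simplex partition}

Identify $\Reals^d$ with $\{x\in\Reals^q:\sum_ix_i=0\}$. Let
$n_{ij}=(e_i-e_j)/\sqrt2$, and let $\tau_{ij}$ be the reflection in
$n_{ij}^\perp$. For fixed $i$ the $d$ unit vectors $n_{ij}$ form a basis and have
pairwise inner products $1/2$. Put
\[
 \delta_i(x)=\min_{j\ne i}x\cdot n_{ij},\qquad S_i=\{\delta_i\ge0\},\qquad
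 v_i=H1_{S_i},\qquad Q=\stab(1_{S_i}),
\]
and let $t(y)=\max_i\delta_i(y)$, the distance from $y$ to the boundary of its own
cell. Clearly
\begin{equation}\label{eq:v}
 \Phi(-\delta_i(x))\le1-v_i(x)\le\sum_{j\ne i}\Phi(-x\cdot n_{ij}).
\end{equation}

For large $k$ define $R$ by $\Phi(-R)=1/k$, and put $\ell=\log R$. The usual
bounds on the Mills ratio give
\begin{gather}
 k\varphi(y-x)\asymp R\,e^{(R^2-|y-x|^2)/2},\label{eq:phi}\\
 k\Phi(-R+a/R)\ge e^{a/2}\ \ (0\le a\le R^2),\qquad
 k\Phi(-R+a/R)=(1+o(1))e^{a}\ \ (|a|\le\sqrt R).\label{eq:Phi}
\end{gather}
Let $z_i=\frac{2R}q\sum_{j\ne i}n_{ij}$. These points form a regular simplex
centered at the origin, with
\[
 z_i-z_j=2Rn_{ij},\qquad z_i\cdot n_{ij}=R,\qquad |z_i|^2=2dR^2/q,\qquad
 z_i\cdot z_j=-2R^2/q .
\]
Writing $\nu_*=\nu(z_i)$, we have
\begin{equation}\label{eq:nu}
 \nu(z_i+w/R)=\nu_*\exp\Big(-\beta\sum_{j\ne i}w\cdot n_{ij}
 -\frac{|w|^2}{2\sigma^2R^2}\Big).
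\end{equation}
On the cone $K_i=z_i+S_i=\{\delta_i\ge R\}$ we have $v_i\ge1-d/k$. Integrating over
$K_i\cap B(z_i,1/R)$ gives
\begin{equation}\label{eq:Q}
 Q\ge cR^{-d}\nu_*.
\end{equation}

\section{A dimension reduction}\label{sec:dim}

Heilman and Tarter~\cite{HT} used the instability of translations to show that
optimal partitions for $k=2$ are $(q-1)$-dimensional. We use their idea in a form
that needs no regularity of the boundaries.

\begin{theorem}\label{thm:dim}
For all $k\ge2$ and $n\ge d$ the maximum of $\Pi$ is attained. Every maximizer is
almost everywhere a function of the orthogonal projection onto some
$d$-dimensional subspace.
\end{theorem}

\begin{proof}
The measurable maps $\Reals^n\to\Delta_q$ form a weak-$*$ sequentially compact set,
on which $\Pi$ is sequentially continuous by dominated convergence. Let $f$ be a
maximizer and $w_i=1/\stab(f_i)$. Let $x$ have density $\nu$, and let $Y=x+\xi$
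with $\xi$ an independent standard Gaussian. Given $Y$, the law of $x$ is
$\Norm(\rho Y,\rho I_n)$. Put
$\chi_i(y)=w_i\E u_i(\rho y+\sqrt\rho\,\xi)^{k-1}$. The derivative of $\log\Pi$ at
$f$ in the direction $g-f$ is $k\E\langle g-f,\chi\rangle(Y)$. It is nonpositive
for all $g:\Reals^n\to\Delta_q$, so $\langle f,\chi\rangle=\max_i\chi_i$ almost
everywhere.

Fix a vector $e$ and consider the smooth function
\[
 Z(s,t)=\sum_iw_i\E\big[u_i(x+se)\,u_i(x+te)^{k-1}\big]
 =\E\big\langle f(Y+se),\chi(Y+te/\rho)\big\rangle .
\]
For each $t$ it is maximal at $s=t/\rho$. Therefore $Z_s(t/\rho,t)=0$, and
$Z_{ss}=-\rho Z_{st}$ at the origin. The function
$J(t)=Z(t,t)=\sum_iw_i\stab(f_i(\cdot+te))$ has $J'(t)=kZ_s(t,t)$. Hence
\[
 J'(0)=0,\qquad
 J''(0)=k(1-\rho)Z_{st}(0,0)
 =k(k-1)(1-\rho)\sum_iw_i\E\big[u_i^{k-2}(\partial_eu_i)^2\big].
\]
Let $b_i$ be the gradient of $a\mapsto\stab(f_i(\cdot+a))$ at $0$. The first
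identity says that $\sum_iw_ib_i=0$, so the $b_i$ span at most $d$ dimensions. If
$e$ is orthogonal to all of them, then $J''(0)$ equals the second derivative of
$\log\Pi(f(\cdot+te))$ at $0$, which is nonpositive. So $\partial_eu_i=0$ for all
$i$. Since $H$ is injective, $f$ is invariant under translation along $e$.
\end{proof}

\section{Locating an optimal partition}\label{sec:locate}

In this section and the next, $k$ is large and $f:\Reals^d\to\Delta_q$.

\subsection{Anchors}

Let $\Lambda_i=-k\log u_i$ and $V_i(x)=|x|^2/(2\sigma^2)+\Lambda_i(x)$, so that
$u_i^k\nu=\nu(0)e^{-V_i}$. For a tuple $\mathbf x=(x_1,\dots,x_q)$ of points with
centroid $\bar x$ and distances $r_{ij}=|x_i-x_j|$, define
\[
 \Exc(\mathbf x)=\sum_iV_i(x_i)-\frac{dR^2}{\sigma^2},\qquad
 \Dev(\mathbf x)=|\bar x|^2+R\sum_{i<j}|r_{ij}-2R|+\sum_i\Lambda_i(x_i).
\]

\begin{lemma}\label{lem:tuple}
\begin{enumerate}[i)]
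\item $\Exc(\mathbf x)\ge c\Dev(\mathbf x)-C$.
\item If $\mathbf x$ and $\mathbf x'$ differ only in the $i$-th point, then
$R|x_i-x_i'|\le C(\Dev(\mathbf x)+\Dev(\mathbf x'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Put $a_i=R(R-D_i(x_i))_+$. By Lemma~\ref{lem:sep},
$R(r_{ij}-2R)\ge-a_i-a_j$, and therefore
\[
 r_{ij}^2\ge4R^2+4R(r_{ij}-2R)\ge4R^2+4R|r_{ij}-2R|-8(a_i+a_j).
\]
Insert this in $\sum_i|x_i|^2=q|\bar x|^2+\frac1q\sum_{i<j}r_{ij}^2$. It remains
to bound a fixed multiple of $a_i$ by $\Lambda_i(x_i)/2+C$. If $0<a_i\le R^2$,
then $\Lambda_i\ge e^{a_i/2}$ by \eqref{eq:Phi}. If $a_i>R^2$, then $D_i<0$ and
$\Lambda_i\ge k(\log2+D_i^2/2)\ge cka_i/R^2$. Either bound suffices.

ii) Let $T=\Dev(\mathbf x)+\Dev(\mathbf x')$ and let $\epsilon$ be a small
constant. We have $|x_i-x_i'|=q|\bar x-\bar x'|\le2q\sqrt T$, which proves the
claim if $T\ge\epsilon R^2$. Otherwise the Gram matrix of the $d$ vectors
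$(x_i+x_i'-2x_j)/(4R)$, $j\ne i$, is within $O(\sqrt\epsilon)$ of that of the basis
$n_{ij}$. Their inner products with $x_i-x_i'$ are
$(|x_i-x_j|^2-|x_i'-x_j|^2)/(4R)=O(T/R)$, and the claim follows.
\end{proof}

\begin{definition}
We call $f$ \emph{anchored} if $D_i(z_i)\ge R-C/R$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:anchor}
If $\Pi(f)\ge Q^q$, then $f\circ\theta$ is anchored for some isometry $\theta$ of
$\Reals^d$ with $|\theta(0)|\le C$.
\end{lemma}

\begin{proof}
Let $x_i^*$ minimize $V_i$ and put $E=\Exc(\mathbf x^*)$. Replacing $x_i^*$ by $x$
increases $\Exc$ by $V_i(x)-V_i(x_i^*)$. So Lemma~\ref{lem:tuple} gives
\[
 V_i(x)-V_i(x_i^*)\ge\big(cR|x-x_i^*|-1-E_+\big)_+ .
\]
Integrating and multiplying over $i$, we get
$\Pi(f)\le Ce^{-E}(1+E_+)^{dq}(R^{-d}\nu_*)^q$. With \eqref{eq:Q} this forces
$E\le C$, and hence $\Dev(\mathbf x^*)\le C$. Thus $|\bar x^*|\le C$, all the
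distances are $2R+O(1/R)$, and $D_i(x_i^*)\ge R-C/R$. The Gram matrices of the
vectors $(x_i^*-\bar x^*)/R$ and $z_i/R$ differ by $O(R^{-2})$, and the latter
vectors span $\Reals^d$. So some isometry with $\theta(0)=\bar x^*$ has
$|\theta(z_i)-x_i^*|\le C/R$ for all $i$. Now use that $D_i$ is $1$-Lipschitz.
\end{proof}

\begin{lemma}\label{lem:tail}
If $f$ is anchored, then $\stab(f_i)\asymp Q\asymp R^{-d}\nu_*$ and
\begin{align}
 u_i(x)^k\nu(x)&\le C\nu_*e^{-cR|x-z_i|}&&\text{for all }x,\label{eq:tail}\\
 k\big(1-u_i(z_i+w/R)\big)&\ge c\sum_{j\ne i}e^{-w\cdot n_{ij}}
 &&\text{for }|w|\le\ell^2.\label{eq:tame}
\end{align}
The same bounds hold for $v_i$.
\end{lemma}

\begin{proof}
For the tuple $(z_1,\dots,z_q)$, both $\Exc$ and $\Dev$ equal
$\sum_i\Lambda_i(z_i)\le C$. Replace $z_i$ by $x$ and apply Lemma~\ref{lem:tuple}
to get $V_i(x)-V_i(z_i)\ge cR|x-z_i|-C$, which gives \eqref{eq:tail}. Also
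$u_i^k\ge c$ on $B(z_i,1/R)$, so $\stab(f_i)\asymp R^{-d}\nu_*$. By
Lemma~\ref{lem:sep},
\[
 D_i(z_i+w/R)\le|2Rn_{ij}+w/R|-R+C/R\le R+(w\cdot n_{ij}+C)/R,
\]
and \eqref{eq:tame} follows from \eqref{eq:Phi}. Finally, the simplex partition is
itself anchored by \eqref{eq:v} and \eqref{eq:Phi}.
\end{proof}

We measure the distance from the simplex partition by
\[
 \calD(f)=\frac1Q\sum_i\int\frac{(u_i^k-v_i^k)^2}{u_i^k+v_i^k}\,\nu .
\]
For anchored $f$ we have $\calD(f)\le C$. The next lemma accounts for the
translation part of $\theta$.

\begin{lemma}\label{lem:shift}
Suppose that $\theta$ is an isometry with $|\theta(0)|\le C$ and that
$\tilde f=f\circ\theta$ is anchored. Then
\[
 \log\Pi(f)\le\log\Pi(\tilde f)-c|\theta(0)|^2+CR^{-2}\calD(\tilde f).
\]
\end{lemma}

\begin{proof}
Since $\Pi$ is orthogonally invariant, we may assume $\theta(y)=y+b$. Let
$\tilde u_i=H\tilde f_i$. Let $m_i$ be the mean of the probability density
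$\pi_i=\tilde u_i^k\nu/\stab(\tilde f_i)$, and let $m_i^0$ be the mean of
$v_i^k\nu/Q$. By \eqref{eq:tail},
\[
 \log\frac{\stab(f_i)}{\stab(\tilde f_i)}
 =-\frac{|b|^2}{2\sigma^2}+\log\int e^{-b\cdot x/\sigma^2}\pi_i
 \le-\frac{|b|^2}{2\sigma^2}-\frac{b\cdot m_i}{\sigma^2}+\frac{C|b|^2}{R^2}.
\]
The sum over $i$ is at most $-c|b|^2+C|\sum_im_i|^2$. By symmetry
$\sum_im_i^0=0$. Moreover
$m_i-m_i^0=\stab(\tilde f_i)^{-1}\int(x-m_i^0)(\tilde u_i^k-v_i^k)\nu$, so
Cauchy--Schwarz and \eqref{eq:tail} give
$|m_i-m_i^0|^2\le CR^{-2}\calD(\tilde f)$.
\end{proof}

\subsection{Windows}

Let $A_1\ge1$ be a constant, to be chosen in Section~\ref{sec:errors} in terms of
$q$ and $\rho$. Define a strip around the walls, and disjoint windows inside it, by
\[
 N=\{y:t(y)\le A_1\ell/R\},\qquad
 \Omega_{ij}=\Omega_{ji}=N\cap B\big(\tfrac12(z_i+z_j),\ell\big).
\]
For $y\in S_i$ we record the wrongly assigned mass in two ways:
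\[
 h(y)=1-f_i(y),\qquad \mu(y)=\sum_{j\ne i}f_j(y)\min(1,R\,y\cdot n_{ij}).
\]
Then $|f_j-1_{S_j}|\le h$ for every $j$, and $h\min(1,Rt)\le\mu\le h$. In
particular $\mu=h$ outside $N$.

Write $\varphi_i(y)=\varphi(y-z_i)$ and
\[
 \alpha_{ij}(f)=k\int_{\Omega_{ij}}\varphi_i(1-f_i).
\]
For the simplex partition these numbers have a common value $\alpha^0$, and
$\alpha^0\to1$ by \eqref{eq:Phi}. On $\Omega_{ij}\cap S_i$ we have
$\varphi_j=\varphi_ie^{-2Ry\cdot n_{ij}}$, and $y\cdot n_{im}\ge R/3$ for
$m\ne i,j$. Therefore
\begin{equation}\label{eq:Gamma}
 \Gamma_{ij}:=\alpha_{ij}+\alpha_{ji}-2\alpha^0
 =k\int_{\Omega_{ij}}\big(\max(\varphi_i,\varphi_j)-\varphi_if_i-\varphi_jf_j\big)
 \asymp k\int_{\Omega_{ij}}\max(\varphi_i,\varphi_j)\,\mu .
\end{equation}
For $y\in\Omega_{ij}$ we have $y-z_i=-Rn_{ij}+O(\ell)$. So for $|w|\le\ell^2$,
\begin{equation}\label{eq:window}
 \varphi(y-z_i-w/R)=\big(1+O(\ell^3/R)\big)e^{-w\cdot n_{ij}}\varphi_i(y),
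\end{equation}
and consequently
\begin{equation}\label{eq:alpha}
 k\big(1-u_i(z_i+w/R)\big)\ge(1-o(1))\sum_{j\ne i}\alpha_{ij}e^{-w\cdot n_{ij}}.
\end{equation}

\begin{lemma}\label{lem:gauge}
Suppose that $f=f^{(k)}$ satisfies $\Pi(f)\ge Q^q$ along a sequence $k\to\infty$.
Then there are isometries $\theta$ with $|\theta(0)|\le C$ such that
$\tilde f=f\circ\theta$ is anchored and, for all $i\ne j$,
\begin{equation}\label{eq:gauge}
 \alpha_{ij}(\tilde f)=\alpha_{ji}(\tilde f),\qquad\Gamma_{ij}(\tilde f)=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the anchored image of $f$ given by Lemma~\ref{lem:anchor}. For an
antisymmetric $d\times d$ matrix $M$ and $b\in\Reals^d$ put $w_i=Mz_i/R+b$ and
$a_{ij}=w_i\cdot n_{ij}$. Since $w_i-w_j=2Mn_{ij}$, we have $a_{ji}=-a_{ij}$. The
linear map $(M,b)\mapsto a=(a_{ij})_{i<j}$ does not depend on $R$. It is injective,
because $a=0$ forces every $w_i$ to vanish. Both spaces have dimension
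$\binom q2$, so it is bijective.

Let $\theta_a(y)=e^{M/R^2}y+b/R$, with $a$ in a fixed cube
$[-A,A]^{\binom q2}$. Then $\theta_a^{-1}(z_i)=z_i-(w_i+o(1))/R$, and
$g\circ\theta_a$ is anchored. Applying \eqref{eq:alpha} to $g\circ\theta_a$ at the
point $\theta_a^{-1}(z_i)$ gives
\[
 \alpha_{ij}(g\circ\theta_a)\le(1+o(1))\,e^{-a_{ij}}\,k\big(1-Hg_i(z_i)\big)
 \le Ce^{-a_{ij}},
\]
with $C$ independent of $A$. Choose $A$ so that $Ce^{-A}\le1/2$. By
\eqref{eq:Gamma}, $\alpha_{ij}+\alpha_{ji}\ge2-o(1)$. Hence the continuous function
$\alpha_{ij}-\alpha_{ji}$ of $a$ is negative on the face $a_{ij}=A$ and positive on
the opposite face. By the Poincar\'e--Miranda theorem these functions have a common
zero $a$. Put $\tilde f=g\circ\theta_a$.

For $\tilde f$ we now have $\alpha_{ij}=\alpha^0+\Gamma_{ij}/2$. Pass to any
subsequence along which $\alpha_{ij}\to\bar\alpha_{ij}\in[1,C]$ for all $i,j$. In
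the integrals defining $\stab(\tilde f_i)$ and $Q$, substitute $x=z_i+w/R$ and use
the coordinates $a_j=w\cdot n_{ij}$. By \eqref{eq:nu} and \eqref{eq:alpha}, the
upper limit of the first integrand, divided by $\nu_*$, is at most
$\prod_{j\ne i}\exp(-\bar\alpha_{ij}e^{-a_j}-\beta a_j)$. By \eqref{eq:v} and
\eqref{eq:Phi}, the lower limit of the second is at least the same expression with
$1$ in place of $\bar\alpha_{ij}$. The bound \eqref{eq:tail} provides an integrable
majorant. Since $\int\exp(-\alpha e^{-a}-\beta a)\,da$ is proportional to
$\alpha^{-\beta}$, we obtain
\[
 \limsup\Pi(\tilde f)/Q^q\le\prod_{i\ne j}\bar\alpha_{ij}^{-\beta}.
\]
By Lemma~\ref{lem:shift} the left side is at least $1$. So all $\bar\alpha_{ij}$
equal $1$, which proves $\Gamma_{ij}\to0$.
\end{proof}

\section{Proof of the Simplex Product Theorem}\label{sec:SPT}

The SPT will follow from an exact comparison.

\begin{theorem}\label{thm:exact}
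Suppose that $f=f^{(k)}$ is anchored and satisfies \eqref{eq:gauge} along a
sequence $k\to\infty$. Then, for large $k$ in the sequence,
\[
 \sum_i\Big(\frac{\stab(f_i)}Q-1\Big)\le-\frac16\calD(f).
\]
\end{theorem}

We first bound the difference of the two sides by two losses and several error
terms. We then show that every error term is a vanishing fraction of the losses.

\subsection{The two losses}

Write $u_i-v_i=s_i+s_i^+-s_i^-$, where
\[
 s_i=H\big(1_N(f_i-1_{S_i})\big),\qquad
 s_i^+=H\big(1_{(N\cup S_i)^c}\,f_i\big),\qquad
 s_i^-=H\big(1_{S_i\setminus N}\,h\big).
\]
The losses caused by changes inside and outside the strip are
\[
 G=-\frac kQ\sum_i\int v_i^{k-1}s_i\,\nu,\qquad
 L=\frac1Q\sum_i\int_{K_i}\min(1,ks_i^-)\,\nu .
\]

\begin{lemma}\label{lem:G}
We have
$G\ge\frac cQ\sum_i\int_{N\cap S_i}\mu(y)\int_{K_i}k\varphi(y-x)\nu(x)\,dx\,dy$.
In particular $\Gamma_{ij}\le CG$.
\end{lemma}

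\begin{proof}
Let $p_i=\frac kQH(v_i^{k-1}\nu)$. Then
$G=\sum_i\int_{N\cap S_i}\sum_jf_j(p_i-p_j)$. Pairing $x$ with $\tau_{ij}x$ gives
\[
 p_i(y)-p_j(y)=\frac kQ\int_{x\cdot n_{ij}>0}\big(v_i^{k-1}-v_j^{k-1}\big)(x)
 \big(1-e^{-2(x\cdot n_{ij})(y\cdot n_{ij})}\big)\varphi(y-x)\nu(x)\,dx .
\]
The same pairing shows that $v_i\ge v_j$ on this half-space, so the integrand is
nonnegative for $y\in S_i$. On $K_i$ the first factor is at least $c$ and the
second is at least $c\min(1,R\,y\cdot n_{ij})$. This proves the first claim. For
the second, keep only $y\in\Omega_{ij}$ and $x$ within $1/R$ of the apex of its
cone, and use \eqref{eq:Gamma} and $Q\le CR^{-d}\nu_*$.
\end{proof}

Let $A_0\ge6$ be another constant. Define
\[
 K_i^+=\{\delta_i\ge R-A_0\ell/R\},\qquad
 Z_i=\{x\notin K_i^+:k(1-u_i(x))<R^3\}.
\]
Outside $K_i^+$ we have $k(1-v_i)\ge R^3$, by \eqref{eq:v} and \eqref{eq:Phi}. Put
$\bar u_i=1$ on $K_i$ and $\bar u_i=\max(u_i,v_i,\frac12)$ elsewhere.

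\begin{lemma}\label{lem:main}
\[
 \sum_i\Big(\frac{\stab(f_i)}Q-1\Big)+\frac16\calD(f)\le-G-cL
 +\frac CQ\sum_i\Big(\int_{Z_i}\nu
 +\int_{Z_i^c}\bar u_i^k\big(k^2s_i^2+ks_i^+\big)\nu\Big).
\]
\end{lemma}

\begin{proof}
Fix $i$ and $x$ and drop them from the notation. Let
\[
 \psi(y)=y^k-v^k+\frac{(y^k-v^k)^2}{6(y^k+v^k)},\qquad 0\le y\le1 .
\]
The left side of the lemma is obtained by integrating $\psi(u)\nu/Q$ and summing
over $i$. The derivative of $\psi$ with respect to $y^k$ lies in
$[\frac12,\frac76]$. Let $F(a)$ be the value of $\psi$ at the point of
$[0,\bar u]$ nearest to $v+a$. Then $F$ is nondecreasing, its Lipschitz constant is
at most $Ck\bar u^k$, and
\[
 F(a)\le kv^{k-1}a+Ck^2\bar u^ka^2\qquad(a\ge-v).
\]
For $v+a\le\bar u$ this follows from Taylor's formula, and for larger $a$ the left
side is constant while the right side increases. Note that $0\le v+s\le1$, and that
\[
 \psi(u)=F(s+s^+-s^-)\le F(s-s^-)+Ck\bar u^ks^+ .
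\]
We always have $F(s-s^-)\le F(s)$. If $x\in K_i$ and $k|s|\le1$, then
$v+s\ge1-q/k$, so $F(s-s^-)\le F(s)-c\min(1,ks^-)$. If $k|s|>1$, then
$\min(1,ks^-)\le k^2s^2$. In all cases
\[
 \psi(u)\le kv^{k-1}s-c\,1_{K_i}\min(1,ks^-)+C\bar u^k(k^2s^2+ks^+).
\]
We use this outside $Z_i$. On $Z_i$ we have $kv^{k-1}\le1$, so
$\psi(u)\le kv^{k-1}s+3$. Now integrate.
\end{proof}

\subsection{The price of a wrong label}

Put $\kappa(x,y)=\min(1,k\varphi(y-x))$ and
\[
 W(y)=\frac1Q\int_{K_i}\kappa(x,y)\nu(x)\,dx\quad(y\in S_i),\qquad
 \calB=\int W\mu .
\]
Since $\int\kappa(x,y)\,dy\le CR^d$, we have
$\int_{S_i\setminus N}\kappa(x,y)\mu(y)\,dy\le CR^d\min(1,ks_i^-(x))$. With
Lemma~\ref{lem:G} this gives
\begin{equation}\label{eq:budget}
 \calB\le CR^d(G+L).
\end{equation}
We call a term \emph{negligible} if it is $O(R^{-d-1}\calB)$. Such a term is
$o(1)(G+L)$.

\begin{lemma}\label{lem:W}
For all $y$ and all $i$:
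\begin{enumerate}[i)]
\item $\int\varphi(y-x)\nu(x)\,dx\le e^{CR^2}QW(y)$.
\item $\int_{K_i^+}\kappa(x,y)\nu(x)\,dx\le R^{C_0}QW(y)$, where $C_0$ depends only
on $q,\rho,A_0$.
\item If $K$ is $K_i$ or $K_i^+$, $x'\in K$ and $|y-x'|\le2R$, then
$\int_K\kappa(x,y)\nu(x)\,dx\ge cR^{-d}\kappa(x',y)\nu(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in S_j$.

i) As a function of $x$, the integrand is proportional to the density of
$\Norm(\rho y,\rho I_d)$. This law gives mass at least $e^{-CR^2}$ to
$\rho y+z_j+S_j\subseteq K_j$, and $\kappa(x,y)\ge\varphi(y-x)$.

ii) If $i\ne j$, then $\tau_{ij}$ maps $K_i^+$ onto $K_j^+$, preserves $\nu$, and
does not increase the distance from a point of $K_i^+$ to $y$. So assume $i=j$.
Split $K_i^+$ according to the set $I=\{m\ne i:x\cdot n_{im}<R\}$. Translation by
$b=(A_0\ell/R)\sum_{m\in I}n_{im}$ carries the corresponding piece into $K_i$. On
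that piece $x\cdot b\le qA_0\ell$, while $y\cdot b\ge0$. Hence the translation
increases $|x|^2$ and $|y-x|^2$ by at most $3qA_0\ell$.

iii) The kernel $\kappa(\cdot,y)$ varies by a bounded factor on $B(x',2/R)$. So we
need a subset of $K\cap B(x',2/R)$ of volume $cR^{-d}$ on which $\nu\ge c\nu(x')$.
If $|x'|\le10R$, take $(x'+S_i)\cap B(x',1/R)$. Otherwise move $x'$ a distance
$1/R$ towards the apex of $K$. The new point $x''$ has $|x''|\le|x'|-1/(2R)$, and
we take $(x''+S_i)\cap B(x'',1/(2R))$.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $\chi\ge0$ satisfy $\int\chi\mu\le A$, and $\int_{t\le a/R}\chi\le Aa$ for all
$a\in(0,1]$. Then $(\int\chi h)^2\le4A\int\chi\mu$.
\end{lemma}

\begin{proof}
We have $\int\chi h\le Aa+a^{-1}\int\chi\mu$ for all $a\in(0,1]$. Minimize over $a$.
\end{proof}

In each application, the second hypothesis is checked by covering $\{t\le a/R\}$
with the $\binom q2$ slabs $|y\cdot n_{ij}|\le a/R$.

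\subsection{The error terms}\label{sec:errors}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix $i$. We show that its error terms in Lemma~\ref{lem:main}, including the factor
$1/Q$, are $o(1)(G+L)$. We choose $A_0$ in Step 1, then $A_1$ in Steps 3 and 4, and
a last constant $A_2$ in Step 5.

\medskip\noindent\textbf{Step 1: the set $Z_i$.}
The idea is that a point of $Z_i$ damages another cell at a point closer to the
origin. Let $x\in Z_i$ and $\lambda=(d+6)\ell/R$. By \eqref{eq:phi} and
\eqref{eq:Phi},
\begin{equation}\label{eq:ball}
 \int_{B(x,R-\lambda)}(1-f_i)\le CR^{-d-4},\qquad D_i(x)\ge R-\lambda .
\end{equation}
Choose $j$ with $x\cdot n_{ij}=\delta_i(x)$. Then $x\cdot n_{jm}\ge0$ for
$m\ne i,j$. Put
\[
 \vartheta=\delta_i(x)_+/R,\qquad \eta=(1-\vartheta)R\ge A_0\ell/R,\qquad
 x''=x+z_j-\vartheta z_i .
\]
Taking inner products with the $n_{jm}$ shows that $x''\in K_j$. Also
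\[
 |x''-x|\le\vartheta|z_j-z_i|+(1-\vartheta)|z_j|\le2R-\eta/2,\qquad
 (x''-x)\cdot z_j=2R^2-2R\eta/q .
\]
If $A_0>4(d+6)$, then $|x''-x|<2R-2\lambda$. On the other hand
$|z_j-x|\ge D_i(x)+D_j(z_j)>2R-2\lambda$, because $f$ is anchored. Let $x'\in K_j$
be the first point on the segment from $z_j$ to $x''$ at distance $2R-2\lambda$
from $x$. Since it is the first, $(x-x')\cdot(x'-z_j)\ge0$. Since $x''-x'\in S_j$,
we have $(x''-x')\cdot z_j\ge0$. Thus $(x-x')\cdot x'\ge(x-x'')\cdot z_j$, and
\[
 |x|^2-|x'|^2=|x-x'|^2+2(x-x')\cdot x'\ge\frac{4R\eta}q-8R\lambda
 \ge\Big(\frac{4A_0}q-8(d+6)\Big)\ell .
\]
Fix $A_0$ so large that this gives $\nu(x)\le R^{-4d-1}\nu(x')$.

Let $B$ be the ball of radius $1/R$ centered at the point of the segment $[x,x']$
at distance $R-\lambda/2$ from $x'$. Then $B\subseteq B(x,R-\lambda)$ and
$B\subseteq B(x',R-1/R)$. On $B$ we therefore have $\delta_j\ge1/R$, and so
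$\mu\ge f_i$. By \eqref{eq:ball}, $\int_B\mu\ge cR^{-d}$. By \eqref{eq:phi} and
Lemma~\ref{lem:W}\,iii), $QW\ge cR^{-d}\nu(x')$ on $B$. It follows that
\[
 \nu(x)/Q\le CR^{-2d-1}\int_{B(x,R)}W\mu .
\]
Integrating over $x\in Z_i$ gives a negligible term.

\medskip\noindent\textbf{Step 2: the complement of $K_i^+\cup Z_i$.}
Here $\bar u_i^k\le e^{-R^3}$. We have $s_i^+\le H\mu$, and Lemma~\ref{lem:layer}
with $\chi=\varphi(\cdot-x)$ gives $s_i^2\le CH\mu$. By Lemma~\ref{lem:W}\,i) the
contribution is at most $Ck^2e^{-R^3+CR^2}\calB$, which is negligible.

It remains to integrate over $K_i^+$. Until Step 6 we use only $\bar u_i\le1$.

\medskip\noindent\textbf{Step 3: the term $ks_i^+$.}
Let $x\in K_i^+$ and $y\in S_j\setminus N$ with $j\ne i$. Then
$x\cdot n_{ij}\ge R-A_0\ell/R$ and $y\cdot n_{ij}\le-A_1\ell/R$. So
$k\varphi(y-x)\le CR^{1+A_0-A_1}$ by \eqref{eq:phi}, and
$\varphi(y-x)\le R^{-A_1}\varphi(y-\tau_{ij}x)$. Together these give
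\[
 k\varphi(y-x)\le CR^{1+A_0-A_1}\kappa(\tau_{ij}x,y).
\]
Since $\tau_{ij}x\in K_j^+$ and $f_i(y)\le\mu(y)$, Lemma~\ref{lem:W}\,ii) bounds
the contribution by $CR^{1+A_0+C_0-A_1}\calB$. This is negligible if $A_1$ is large.

\medskip\noindent\textbf{Step 4: the distant part of $s_i$.}
Put
\[
 Y_x=\{y\in N:|y-x|^2\le R^2+A_1\ell\},\qquad
 \chi_x(y)=k\varphi(y-x)\,1_{N\setminus Y_x}(y).
\]
By \eqref{eq:phi}, the integral of $\chi_x$ over $\Reals^d$, or over any hyperplane,
is at most $CR^{d+1-A_1/2}$. For $A_1>2$ we also have $\chi_x\le\kappa(x,\cdot)$.
Lemma~\ref{lem:layer} and Lemma~\ref{lem:W}\,ii) give
\[
 \frac1Q\int_{K_i^+}\Big(\int\chi_xh\Big)^2\nu(x)\,dx\le CR^{d+1+C_0-A_1/2}\calB .
\]
Fix $A_1$ so that this and the term of Step 3 are negligible. From now on we may
restrict the integral defining $s_i(x)$ to any set between $Y_x$ and $N$.

Let $x\in K_i^+$ and $y\in Y_x$. Since $\delta_i(y)\le t(y)$, there is a $j$ with
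$y\cdot n_{ij}\le A_1\ell/R$. Then $(x-y)\cdot n_{ij}\ge R-O(\ell/R)$, while
$|x-y|\le R+O(\ell/R)$. Consequently
\begin{equation}\label{eq:foot}
 x\cdot n_{ij}=R+O(\ell/R),\qquad y\cdot n_{ij}=O(\ell/R),\qquad
 y=x-Rn_{ij}+O(\sqrt\ell).
\end{equation}

\medskip\noindent\textbf{Step 5: points away from the apex.}
Let $x\in K_i^+$ and $\zeta=|x-z_i|\ge A_2\ell/R$. In this step $c$ and $C$ do not
depend on $A_2$. The numbers $(x-z_i)\cdot n_{ij}$ are at least $-A_0\ell/R$, and
their absolute values sum to at least $c\zeta$. So for large $A_2$,
\[
 |x|^2-|z_i|^2\ge2z_i\cdot(x-z_i)
 =\frac{4R}q\sum_{j\ne i}(x-z_i)\cdot n_{ij}\ge cR\zeta .
\]
Let $x'\in K_i^+$ be obtained by moving $x$ a distance $\min(1,\zeta)$ towards
$z_i$. By convexity $|x|^2-|x'|^2\ge cR\min(1,\zeta)$, so
$\nu(x)\le R^{-cA_2}\nu(x')$.

Let $y\in Y_x$. Since $z_i\cdot n_{ij}=R$, the relations \eqref{eq:foot} also hold
with $x'$ in place of $x$. So $k\varphi(y-x)\le R^C$ and $\kappa(x',y)\ge R^{-C}$.
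By parts ii) and iii) of Lemma~\ref{lem:W}, $\nu(x')\le R^CQW(y)$. Now
Lemma~\ref{lem:layer} with $\chi=1_{Y_x}$ and $A=CR^d$ gives
\[
 \frac{\nu(x)}Q\Big(\int_{Y_x}k\varphi(y-x)h(y)\,dy\Big)^2
 \le R^{C}\,\frac{\nu(x)}Q\int_{Y_x}\mu\le R^{C-cA_2}\int_{B(x,2R)}W\mu .
\]
For large $A_2$, the integral over $x$ is negligible.

\medskip\noindent\textbf{Step 6: points near the apex.}
Let $x=z_i+w/R\in K_i^+$ with $|w|\le A_2\ell$, and put $a_j=w\cdot n_{ij}$. By
\eqref{eq:foot}, $Y_x\subseteq\bigcup_{j\ne i}\Omega_{ij}$, so we may restrict
$s_i(x)$ to these windows. The first condition in \eqref{eq:gauge} says that
\[
 k\int_{\Omega_{ij}}\varphi_i(f_i-1_{S_i})=\alpha^0-\alpha_{ij}=-\Gamma_{ij}/2 .
\]
Lemma~\ref{lem:layer} with $\chi=k\varphi_i1_{\Omega_{ij}}$ and $A=C$, together
with \eqref{eq:Gamma}, gives $k\int_{\Omega_{ij}}\varphi_ih\le C\sqrt{\Gamma_{ij}}$.
By \eqref{eq:window},
\[
 \Big(k\int_{\Omega_{ij}}\varphi(y-x)(f_i-1_{S_i})(y)\,dy\Big)^2
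 \le Ce^{-2a_j}\Big(\Gamma_{ij}^2+\frac{\ell^6}{R^2}\Gamma_{ij}\Big)
 \le o(1)\,e^{-2a_j}G .
\]
The last step uses $\Gamma_{ij}=o(1)$ and $\Gamma_{ij}\le CG$. By \eqref{eq:tame}
we have $\bar u_i(x)^k\le C\exp(-c\sum_me^{-a_m})$. This holds on $K_i$ as well,
because there all $a_m\ge0$. By \eqref{eq:nu} and \eqref{eq:Q}, the contribution of
the window $\Omega_{ij}$ is at most
\[
 o(1)\,G\int_{\Reals^d}
 \exp\Big(-2a_j-\sum_{m\ne i}\big(ce^{-a_m}+\beta a_m\big)\Big)\,da=o(1)\,G .
\]

All the error terms are thus $o(1)(G+L)$. Since $G,L\ge0$, the right side in
Lemma~\ref{lem:main} is nonpositive for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SPT}]
By Theorem~\ref{thm:dim} it is enough to prove the following for large $k$: every
$f:\Reals^d\to\Delta_q$ with $\Pi(f)\ge Q^q$ is almost everywhere an orthogonal
image of $(1_{S_1},\dots,1_{S_q})$. Suppose there are counterexamples along a
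sequence $k\to\infty$. Let $\tilde f=f\circ\theta$ be given by
Lemma~\ref{lem:gauge}. Lemma~\ref{lem:shift}, the inequality $\log a\le a-1$ and
Theorem~\ref{thm:exact} give
\[
 0\le\log\frac{\Pi(f)}{Q^q}
 \le-\Big(\frac16-\frac C{R^2}\Big)\calD(\tilde f)-c|\theta(0)|^2 .
\]
For large $k$ this forces $\theta(0)=0$ and $H\tilde f_i=v_i$ for all $i$. Hence
$\theta$ is orthogonal and $\tilde f_i=1_{S_i}$ almost everywhere, a contradiction.
\end{proof}

\noindent\textbf{Remark:} We have proved $\Pi(f)\le Q^q$ for all
$f:\Reals^n\to\Delta_q$, and not only for partitions. By H\"older's inequality the
bound also holds if each of the $k$ vectors is classified by its own partition.

\section{Applications}\label{sec:app}

\subsection{Balanced partitions}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
We have $\nu_*\asymp e^{-d\beta R^2/2}\asymp(R/k)^{d\beta}$ and $R^2\sim2\log k$.
So the first claim follows from Lemma~\ref{lem:tail}. After rescaling, $A_1$ is a
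half-space $\{y\cdot e\ge a\}$, with $e$ a unit vector and $a$ independent of $k$.
Restricting the integral to $x\cdot e\ge a+R$ gives
\[
 P_{k,\rho}(A_1)\ge(1-1/k)^k\,\Phi\big(-(a+R)/\sigma\big)=k^{-q\beta/2-o(1)}.
\]
Finally $d\beta-q\beta/2=(q-2)\beta/2>0$.
\end{proof}

The slab partition contains two half-spaces. By Theorem~\ref{thm:EGT} it is
therefore within a factor $q/2$ of the best balanced partition.

\subsection{Cosmic dice}

Expand a function on $[q]^n$ as a multilinear polynomial $F(\mathcal X)$, using in
each coordinate an orthonormal basis that contains the constant $1$. Let
$F(\mathcal Z)$ be the same polynomial with the nonconstant basis functions
replaced by independent standard Gaussians. The noise operator $T_r$ multiplies the
part of degree $m$ by $r^m$. On $F(\mathcal Z)$ it acts as the Ornstein--Uhlenbeck
operator $U_rg(z)=\E g(rz+\sqrt{1-r^2}\,\xi)$. We need the following case of the
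invariance principle.

\begin{theorem}[{\cite[Theorem 3.6]{IM}}]\label{thm:inv}
Let $\gamma,\tau\in(0,1)$. Let $F=(F_1,\dots,F_q)$ be multilinear polynomials with
variances at most $1$ and all influences at most $\tau$. Suppose that for every
$m>0$ the part of each $F_i$ of degree above $m$ has variance at most
$(1-\gamma)^{2m}$. If $\Psi:\Reals^q\to\Reals$ has Lipschitz constant $A$, then
\[
 |\E\Psi(F(\mathcal X))-\E\Psi(F(\mathcal Z))|\le C_qA\,\tau^{\gamma/(18\log q)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dice}]
Here $k$ is fixed and $\rho=r^2$. Conditioning on the source string gives
$\calP_i(f)=\E(T_rf_i)^k$. Let $F$ be the polynomial of $T_{1-\gamma}f$. By
Parseval's identity,
\[
 \big|\calP_i(f)-\E(T_rF_i(\mathcal X))^k\big|\le k\gamma\sup_mmr^m .
\]
Both $F$ and $T_rF$ satisfy the hypotheses of Theorem~\ref{thm:inv}, and both take
values in $\Delta_q$ on $[q]^n$. Let $g(\mathcal Z)$ be the point of $\Delta_q$
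nearest to $F(\mathcal Z)$. Taking $\Psi$ to be the distance to $\Delta_q$ shows
that $\E|g-F(\mathcal Z)|\to0$ as $\tau\to0$, uniformly in $f$ and $n$. Next apply
the theorem to $T_rF$ with $\Psi(y)=\min(1,(y_i)_+)^k$. Since $U_r$ is a
contraction on $L^1$,
\[
 \E(T_rF_i(\mathcal X))^k-\E(U_rg_i)^k\to0\qquad\text{as }\tau\to0,
\]
again uniformly. But $\E(U_rg_i)^k=\stab(g_i(\sqrt{1-\rho}\;\cdot))$, and the
product of these numbers is at most $Q^q$ by the remark in Section~\ref{sec:SPT}.
Choosing first $\gamma$ and then $\tau$ small gives
$q(\prod_i\calP_i(f))^{1/q}\le qQ+\epsilon$.

By the central limit theorem, the centered and normalized vectors of symbol counts
seen by the $k$ players converge jointly to standard Gaussians in $\Reals^d$ with
pairwise correlation $r^2$. Plurality applies the simplex partition to these
vectors. Hence $\calP(\PLUR_{m,q})\to qQ$.
\end{proof}

\section{Conclusion}

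When many Gaussian vectors are required to agree, the standard simplex partition is
the unique maximizer of the product of the agreement probabilities. This holds for
any number of parts and any correlation in $(0,1)$. Requiring only that the parts
have equal measure, and maximizing the sum, does not single it out.

Our method needs $k$ to be large, and we have not made $k_0(q,\rho)$ explicit. In
particular it does not decide the Standard Simplex Conjecture for two vectors and
three parts at all correlations. Nor does it address the negative correlations
relevant to MAX-$q$-CUT. It is natural to ask whether \eqref{eq:SPT} holds for every
$k\ge2$. The case $k=2$ would prove that plurality is stablest among neutral low
influence rules for any number of candidates.

\end{document}
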